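\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\g{\mathfrak g}
\newcommand\gn{\mathfrak g^\natural}
\newcommand\ga{\widehat{\mathfrak g}}
\newcommand\gan{\widehat{\mathfrak g}^{\,\natural}}
\newcommand\h{\mathfrak h}
\newcommand\n{\mathfrak n}
\newcommand\na{\widehat{\mathfrak n}^{\,\natural}_+}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\half{\tfrac12}
\newcommand\vac{\mathbf 1}
\newcommand\Wu{W^k_{\min}(\g)}
\newcommand\Ws{W_k^{\min}(\g)}
\newcommand\JJ[1]{J^{\{#1\}}}
\newcommand\GG[1]{G^{\{#1\}}}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Defining relations for minimal unitary $W$-algebras: a short proof]{A short proof of the defining relations for minimal unitary quantum affine $W$-algebras}
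\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adamovi\'c, Kac, M\"oseneder Frajria and Papi that the unitary highest weight modules over a universal minimal $W$-algebra of non-critical level are modules over its simple quotient. We also recover their generators of the maximal ideal and their list of irreducible positive energy modules. The ideal is determined by two opposite inequalities for the conformal weight of a singular vector, and the list by an inspection of PBW monomials. No character formulas, odd reflections or Zhu algebras are used.
\end{abstract}

\maketitle

\section{Introduction}
Minimal quantum affine $W$-algebras \cite{KRW,KW} provide a common framework for the superconformal algebras of two-dimensional quantum field theory. Their unitary representations were first studied one algebra at a time, for instance by Eguchi and Taormina \cite{ET} for $N=4$ and by Miki \cite{M} for $N=3$.

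A uniform theory is due to Kac, M\"oseneder Frajria and Papi \cite{KMP1}. They found the levels $k$, called the \emph{unitary range}, at which the simple quotient $\Ws=\Wu/I^k$ of the universal minimal $W$-algebra is unitary and does not collapse to its affine part. They also conjectured that every unitary highest weight $\Wu$-module descends to $\Ws$. (Another of their conjectures, that the existence of a unitary module makes the simple quotient unitary, was recently proved in \cite{KMP2}. It is not used here.)

The descent conjecture was proved by Adamovi\'c, Kac, M\"oseneder Frajria and Papi \cite[Theorem 5.1, Corollary 5.2]{AKMP}, who also found generators of $I^k$ \cite[Theorem 4.1]{AKMP} and all irreducible positive energy $\Ws$-modules \cite[Section 6]{AKMP}. Most of their argument concerns the affine Lie superalgebra $\ga$. It starts from the irreducibility of integrable vacuum $\ga$-modules, which follows from the character computations of Gorelik and Kac \cite{GK2}, and from a theorem of Gorelik and Serganova \cite{GS}. Odd reflections then give the highest weight modules over the simple affine vertex algebra $V_k(\g)$, as well as singular vectors generating the maximal ideal of $V^k(\g)$. Arakawa's theorem on quantum Hamiltonian reduction \cite{Ar} transfers these results to $\Wu$, and computations in the Zhu algebra show that the resulting list of modules is complete.

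In this paper we obtain the same results on $\Ws$ from just one of these tools, the reduction functor. Let $K$ be the ideal of $\Wu$ generated by the integrability relations of its affine subalgebra $\gan$. If $K\ne I^k$, then $I^k/K$ contains a singular vector which comes from a highest weight subquotient of $V^k(\g)$. We do not need to know which subquotient. The fact that $\g$ acts locally finitely on it already forces the conformal weight of the vector to be at most a certain number $\Delta(\nu)$, while integrability forces it to be larger than $\Delta(\nu)$. Hence $K=I^k$ (Theorem \ref{ideal}), and the descent of unitary modules follows at once (Corollary \ref{unitary}). To classify the modules, it remains to decide when one explicit vector vanishes for each simple component of $\gn$. Since odd modes do not repeat in a PBW monomial, at most one monomial can detect this vector (Theorem \ref{list}). The proofs cover the non-critical collapsing levels with $M_i(k)\in\Z_+$ as well.

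The one deep result that we quote is thus Arakawa's theorem, which holds at all levels and does not involve integrability. We use it to express $I^k$ as the reduction of the maximal ideal of $V^k(\g)$, as in \cite{GK1,AKMP}. Comparing a Casimir eigenvalue with a bound on weights is the classical method for integrable modules over Kac--Moody algebras \cite[Chapter 10]{K}. For certain lisse minimal $W$-algebras of Lie algebras of types $D$ and $E$, Jin \cite{J} proved simplicity of the integrable quotient by a different Casimir estimate, based on a trace identity in the Ramond Zhu algebra; see also \cite{ACKLS}. The grading $D_i$ used below is the usual spectral flow grading, which appears in those papers too.

Our notation follows \cite{AKMP}. The base field is $\C$, and $\Z_+=\{0,1,2,\dots\}$.

\section{Setup}
\subsection{Minimal $W$-algebras}
As in \cite{AKMP}, $\g$ is one of the Lie superalgebras of Table \ref{data}; note that $spo(2|4)\cong D(2,1;1)$. Its even part is $\mathfrak s\oplus\gn$, where $\mathfrak s\cong sl(2)$ has a basis $e,x,f$ with $[x,e]=e$, $[x,f]=-f$, $[e,f]=x$. Its odd part is the sum of the eigenspaces $\g_{\pm1/2}$ of $\ad x$. The invariant form is normalized by $(\theta|\theta)=2$, where $\theta$ is the root of $e$, and $h^\vee$ is the corresponding dual Coxeter number.

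Fix a triangular decomposition $\gn=\n^\natural_-\oplus\h^\natural\oplus\n^\natural_+$, with root vectors $x_\alpha$ and Weyl vector $\rho^\natural$. The simple components $\gn_i$, $i\in S$, have highest roots $\theta_i$ and dual Coxeter numbers $h_i^\vee=\rho^\natural(\theta_i^\vee)+1$. Let $\xi$ be the highest weight of the $\gn$-module $\g_{-1/2}$, and put
\[
\chi_i=-\xi(\theta_i^\vee),\qquad M_i=M_i(k)=\frac{2k}{(\theta_i|\theta_i)}+\chi_i .
\]

\begin{table}[h]
\renewcommand\arraystretch{1.3}
\begin{tabular}{c|c|c|c|c|c|c}
$\g$&$psl(2|2)$&$spo(2|3)$&$spo(2|m),\ m>4$&$D(2,1;a)$&$F(4)$&$G(3)$\\\hline
$\gn$&$sl(2)$&$sl(2)$&$so(m)$&$sl(2)\oplus sl(2)$&$so(7)$&$G_2$\\
$\g_{-1/2}$&$\C^2\oplus\C^2$&$\C^3$&$\C^m$&$\C^2\otimes\C^2$&spin&$\C^7$\\
$-(\theta_i|\theta_i)$&$2$&$\frac12$&$1$&$\frac2{1+a},\ \frac{2a}{1+a}$&$\frac43$&$\frac32$\\
$\chi_i$&$-1$&$-2$&$-1$&$-1$&$-1$&$-1$\\
$h_i^\vee$&$2$&$2$&$m-2$&$2$&$5$&$4$\\
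$h^\vee$&$0$&$\frac12$&$2-\frac m2$&$0$&$-2$&$-\frac32$
\end{tabular}
\vskip6pt
\caption{Numerical data}\label{data}
\end{table}

Unless stated otherwise, we assume that
\begin{equation}\label{range}
k\ne-h^\vee\quad\text{and}\quad M_i\in\Z_+\ \text{ for all }i\in S.
\end{equation}
This holds throughout the unitary range. For $spo(2|3)$ it implies $M_1\ge1$. For $D(2,1;a)$ it implies $a=\frac{M_1+1}{M_2+1}>0$ and $-\frac1k=\frac1{M_1+1}+\frac1{M_2+1}$. We shall need three facts which can be read off from the table.
\begin{enumerate}
\item[(T1)] $k\le-\half$, \ $(\theta_i|\theta_i)<0$, \ and \ $2(k+h^\vee)=(\theta_i|\theta_i)(M_i+\chi_i+h_i^\vee)<0$.
\item[(T2)] $\xi$ is a root of $\gn$, half a root, or half the sum of two roots.
\item[(T3)] If $\g\ne spo(2|3)$, then, as a module over the $sl(2)$ attached to $\theta_i$, the space $\g_{-1/2}$ is the sum of two copies of $\C^2$ and a trivial module.
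\end{enumerate}

The vertex algebra $\Wu$ is freely generated by fields $\JJ a$ $(a\in\gn)$, odd fields $\GG u$ $(u\in\g_{-1/2})$ and the Virasoro field $L$, of conformal weights $1,\frac32,2$ \cite{KW}. We index modes so that $X_n$ lowers $L_0$ by $n$. In particular $\GG u_r\vac=0$ for $r\ge-\half$. The modes $\JJ a_n$ represent the affine Lie algebra $\gan$ at the levels $M_i$, and
\begin{equation}\label{JG}
[\JJ a_n,\GG u_r]=\GG{[a,u]}_{n+r},\qquad [\JJ a_n,L_m]=n\JJ a_{n+m}.
\end{equation}
We write $\na$ for the span of the $\JJ a_n$ with $n>0$ and the $\JJ a_0$ with $a\in\n^\natural_+$. Set
\[
E_i=\JJ{x_{\theta_i}}_{-1},\qquad v_i=E_i^{M_i+1}\vac,\qquad D_i=L_0-\half\JJ{\theta_i^\vee}_0 .
\]
Then $[D_i,E_i]=0$, and \eqref{JG} gives
\begin{equation}\label{binom}
\GG u_rE_i^n=\sum_{j=0}^n(-1)^j\binom nj E_i^{n-j}\,\GG{(\ad x_{\theta_i})^ju}_{r-j}.
\end{equation}

The form $\langle u,u'\rangle=(e|[u,u'])$ on $\g_{-1/2}$ is symmetric, non-degenerate and $\gn$-invariant. We fix vectors $u^\pm\in\g_{-1/2}$ of weights $\pm\xi$ with $\langle u^+,u^-\rangle=1$. Let $u\times u'$ be the orthogonal projection of $[[e,u],u']$ to $\gn$, so that
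\begin{equation}\label{cross}
(a|u\times u')=\langle[a,u],u'\rangle\quad(a\in\gn),\qquad u\times u'=-u'\times u .
\end{equation}
Choose dual bases $\{a_\alpha\},\{a^\alpha\}$ of $\gn$, and dual bases $\{b_s\},\{b^s\}$ of $\g_{-1/2}$ consisting of weight vectors. Then
\begin{equation}\label{GG}
\begin{split}
{\GG u}_{(0)}\GG{u'}={}&\langle u,u'\rangle\Big(-2(k+h^\vee)L+\sum_\alpha:\!\JJ{a^\alpha}\JJ{a_\alpha}\!:\Big)\\
&+2\sum_s:\!\JJ{u\times b^s}\JJ{b_s\times u'}\!:+\,2(k+1)\,\partial\JJ{u\times u'}.
\end{split}
\end{equation}
This is \cite[(1.1)]{AKMPP} at $\lambda=0$, written in the bases $\{[e,b_s]\}$, $\{-2[e,b^s]\}$ of $\g_{1/2}$, which are dual with respect to $(f|[\cdot,\cdot])$.

\subsection{Highest weight modules and integrability}
A vector in a $\Wu$-module has \emph{weight} $(\nu,\ell_0)$ if $\h^\natural$ acts on it by $\nu$ and $L_0$ by $\ell_0$. A non-zero weight vector is \emph{singular} if it is killed by $\na$ and by all $\GG u_r$, $L_n$ with $r,n>0$. A \emph{highest weight module} is a module generated by a singular vector, and $L^W(\nu,\ell_0)$ denotes the irreducible one of highest weight $(\nu,\ell_0)$. A module has \emph{positive energy} if $L_0$ is diagonalizable and has an eigenvalue $\ell_0$ such that all its eigenvalues lie in $\ell_0+\mathbb R_{\ge0}$.

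Let $P^+_k$ be the set of dominant integral weights $\nu$ of $\gn$ with $\nu(\theta_i^\vee)\le M_i$ for all $i$. Such a weight is \emph{extremal} if $\nu(\theta_i^\vee)>M_i+\chi_i$ for some $i$. Put
\begin{equation}\label{ell}
\Delta(\nu)=\frac{(\nu|\nu+2\rho^\natural)}{2(k+h^\vee)},\qquad
\ell(\nu,h)=\Delta(\nu)+\frac{h(h-k-1)}{k+h^\vee},\qquad
A(k,\nu)=\ell\big(\nu,(\xi|\nu)\big).
\end{equation}

A module is \emph{integrable} if all $\JJ{x_\alpha}_n$ act on it locally nilpotently. We use the following standard facts about the affine Lie algebra $\gan$; see \cite[Chapters 10, 11]{K}, \cite{FZ}, \cite{DLM}.
\begin{enumerate}
\item[(A1)] The vectors $v_i$ are killed by $\na$, and they generate the maximal ideal of the universal affine vertex algebra $U(\gan)\vac$.
\item[(A2)] The fields $Y(v_i,z)$, $i\in S$, vanish on a positive energy module if and only if it is integrable. It is then a direct sum of irreducible highest weight $\gan$-modules with highest weights in $P^+_k$.
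\item[(A3)] A highest weight $\gan$-module of levels $M_i$, generated by a vector $v$ of highest weight $\nu$, is integrable if and only if $\nu\in P^+_k$ and
\[
(\JJ{x_{-\alpha}}_0)^{\nu(\alpha^\vee)+1}v=0\quad(\alpha\text{ a simple root of }\gn),\qquad
E_i^{M_i-\nu(\theta_i^\vee)+1}v=0\quad(i\in S).
\]
\item[(A4)] A highest weight $\gan$-module which is unitary for the compact real form has levels in $\Z_+$ and is integrable.
\end{enumerate}
By \eqref{JG}, each $\ad\JJ{x_\alpha}_n$ is nilpotent on the span of the identity and the modes of the generators. So the vectors killed by a power of $\JJ{x_\alpha}_n$ form a $\Wu$-submodule. Therefore:
\begin{enumerate}
\item[(A5)] A $\Wu$-module generated by a vector $v$ is integrable if and only if $U(\gan)v$ is.
\end{enumerate}

Unitarity of $\Wu$-modules is understood as in \cite{KMP1,AKMP}, that is, with respect to an almost compact involution. We only use that a unitary $\Wu$-module is unitary for the compact real form of $\gan$.

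\subsection{Quantum Hamiltonian reduction}
Let $\mathcal O_k$ be the category $\mathcal O$ of $\ga$ at level $k$, the positive root vectors of $\g$ being those in $\n^\natural_+\oplus\g_{1/2}\oplus\C e$ (for $psl(2|2)$ see \cite[Appendix]{Ar}). Let $V^k(\g)$ be the vacuum module and $V_k(\g)$ its irreducible quotient. The reduction $H_0(N)$ of $N\in\mathcal O_k$ is the zeroth BRST cohomology of the tensor product of $N$ with a fixed Fock space. In particular $H_0$ commutes with increasing unions. By definition $\Wu=H_0(V^k(\g))$.

\begin{theorem}[{\cite[Main Theorem]{Ar}, \cite[Theorem 6.3]{KW}}]\label{reduction}
Let $k$ be any non-critical level.
\begin{enumerate}
\item $H_0$ is an exact functor from $\mathcal O_k$ to $\Wu$-modules.
\item If $k\notin\Z_+$, then $H_0(V_k(\g))$ is irreducible.
\item Let $N\in\mathcal O_k$ be a Verma module whose highest weight restricts to $h\theta+\nu$ on $\C x\oplus\h^\natural$. Then $H_0(N)$ is a highest weight module of highest weight $(\nu,\ell(\nu,h))$.
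\end{enumerate}
\end{theorem}
The conformal weight in (3) is usually written as $\frac{(\lambda|\lambda+2\rho)}{2(k+h^\vee)}-h$, with $\lambda=h\theta+\nu$ and $\rho$ the Weyl vector of $\g$. This equals $\ell(\nu,h)$ because $(\rho|\theta)=h^\vee-1$ and $\rho|_{\h^\natural}=\rho^\natural$.

\subsection{Two technical results}
These are needed only in Section \ref{classification}. The first is the spanning part of the PBW theorem.

\begin{lemma}\label{pbw}
Fix bases of $\gn$ and $\g_{-1/2}$, and any total order on the modes of the corresponding generators and of $L$. For any vector $w$ in a $\Wu$-module, the submodule generated by $w$ is spanned by the vectors $Xw$, where $X$ is an ordered monomial in which no odd mode is repeated.
\end{lemma}
\begin{proof}
Define the degree of a mode to be the conformal weight of its field. By the commutator formula, the bracket of two modes of degrees $d,d'$ acts on any given vector as a finite linear combination of monomials of total degree at most $d+d'-1$. The square of an odd mode is half such a bracket. The claim follows by induction on the total degree.
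\end{proof}

The second is the identity behind the unitarity bound $\ell_0\ge A(k,\nu)$ of \cite{KMP1}.

\begin{lemma}\label{norm}
If $v$ is a singular vector of weight $(\nu,\ell_0)$, then
\[
\GG{u^-}_{1/2}\GG{u^+}_{-1/2}v=-2(k+h^\vee)\big(\ell_0-A(k,\nu)\big)v .
\]
\end{lemma}
\begin{proof}
The left-hand side is $[\GG{u^+}_{-1/2},\GG{u^-}_{1/2}]v=({\GG{u^+}}_{(0)}\GG{u^-})_0v$, which we compute from \eqref{GG}. The zero modes of $:\!\JJ a\JJ b\!:$ and $\partial\JJ a$ act on $v$ as $\JJ b_0\JJ a_0$ and $-\JJ a_0$. Since $-\xi$ is the lowest weight of $\g_{-1/2}$, we have $u^+\times b^s\in\n^\natural_+$ unless $b^s$ has weight $-\xi$. If $u,u'$ have weights $\xi,-\xi$, then $u\times u'\in\h^\natural$ and $\nu(u\times u')=\langle u,u'\rangle(\xi|\nu)$ by \eqref{cross}. Hence $v$ is multiplied by
\[
-2(k+h^\vee)\ell_0+(\nu|\nu+2\rho^\natural)+2(\xi|\nu)^2-2(k+1)(\xi|\nu),
\]
as claimed.
\end{proof}

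\section{Generators of the maximal ideal of $\Wu$}

\begin{theorem}\label{ideal}
Assume \eqref{range}. Then $I^k$ is generated by the vectors $v_i$, $i\in S$. They are singular if $\g\ne spo(2|3)$. If $\g=spo(2|3)$, then $I^k$ is also generated by the singular vector
\[
\widetilde v_1=E_1^{M_1-1}\GG{u^+}_{-3/2}\vac .
\]
\end{theorem}

Let $K$ be the ideal generated by the $v_i$. We first check the assertions on singular vectors.

\begin{lemma}\label{singular}
If $\g\ne spo(2|3)$, the vectors $v_i$ are singular. If $\g=spo(2|3)$, the vector $\widetilde v_1$ is singular and generates $K$. In both cases $K\subset I^k$.
\end{lemma}
\begin{proof}
The eigenvalues of $\theta_i^\vee$ on $\gn$ and $\g_{-1/2}$ are at most $2$, so the eigenvalues of $D_i$ on $\Wu$ are non-negative. Since $D_iv_i=0$ and, for $spo(2|3)$, $D_1\widetilde v_1=\half\widetilde v_1$, these vectors are killed by $L_n$ for $n>0$. If $\g\ne spo(2|3)$, then (T3) leaves only the terms $j\le1$ in \eqref{binom}, so $\GG u_rv_i=0$ for $r>0$. By (A1), $v_i$ is singular.

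Let $\g=spo(2|3)$. Write $G^\pm=\GG{u^\pm}$ and $J^\pm=\JJ{x_{\pm\theta_1}}$, and choose $u^0\in\g_{-1/2}$ of weight $0$ with $\langle u^0,u^0\rangle=1$. By \eqref{GG} and \eqref{cross},
\begin{equation}\label{square}
{G^\pm}_{(0)}G^\pm=-2:\!\JJ{u^\pm\times u^0}\JJ{u^\pm\times u^0}\!:\ \in\ \C^\times:\!J^\pm J^\pm\!:\,.
\end{equation}
The higher products of $G^\pm$ with itself vanish for weight reasons. Now \eqref{binom} gives $G^-_{1/2}v_1\in\C^\times\widetilde v_1$, and \eqref{square} gives $G^+_{-1/2}\widetilde v_1\in\C^\times v_1$. So $\widetilde v_1$ generates $K$.

Clearly $J^+_0\widetilde v_1=0$. Also $J^-_1\widetilde v_1=0$, because $J^-_1$ commutes with $G^-_{1/2}$ and kills $v_1$. Thus $\na\widetilde v_1=0$. By \eqref{square}, $(G^-_{1/2})^2$ is a multiple of $\sum_{n\ge1}J^-_{1-n}J^-_n$, which kills $v_1$, so $G^-_{1/2}\widetilde v_1=0$. All $\GG u_r$ with $r>0$ lie in the $\na$-module generated by $G^-_{1/2}$ under \eqref{JG}. Hence $\widetilde v_1$ is singular.

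Finally, singular vectors of positive conformal weight generate a proper ideal.
\end{proof}

\begin{lemma}\label{lower}
If $w\in\Wu/K$ is a singular vector of weight $(\nu,\ell_0)$ with $\ell_0>0$, then $\ell_0>\Delta(\nu)$.
\end{lemma}
\begin{proof}
By (A2), $\Wu/K$ is integrable, so $\nu\in P^+_k$. Consider the linear function
\[
\varphi(\mu)=\frac{(\mu|\nu+2\rho^\natural)}{2(k+h^\vee)},\qquad\text{so that }\varphi(\nu)=\Delta(\nu).
\]
By (T1), it is positive on the positive roots of $\gn$, and
\[
\varphi(\theta_i)=\frac{\nu(\theta_i^\vee)+2h_i^\vee-2}{2(M_i+\chi_i+h_i^\vee)}\le1 .
\]
Indeed, the inequality says that $\nu(\theta_i^\vee)\le2(M_i+\chi_i+1)$, which is clear if $\chi_i=-1$. For $spo(2|3)$ all eigenvalues of $\theta_1^\vee$ on $\Wu$ are even, and $\nu(\theta_1^\vee)\le M_1<2M_1$, so $\nu(\theta_1^\vee)\le 2M_1-2$ as required. It follows that $\varphi\le1$ on all roots of $\gn$ and, by (T2), on all weights of $\g_{-1/2}$.

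Write $w$ as a linear combination of monomials of weight $(\nu,\ell_0)$ in the modes $\JJ a_{-n}$ $(n\ge1)$, $\GG u_{-r}$ $(r\ge\frac32)$ and $L_{-n}$ $(n\ge2)$, applied to $\vac$, where $a$ and $u$ are weight vectors. Each factor contributes at most $1$ to $\varphi(\nu)$. It contributes at least $1$ to $\ell_0$, and more than $1$ unless it is a current. By (A1), the currents alone generate in $\Wu/K$ an irreducible $\gan$-module, which cannot contain $w$. So some monomial has a factor which is not a current, and $\varphi(\nu)<\ell_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideal}]
By Lemma \ref{singular}, it remains to show that $I^k\subset K$. Let $N$ be the maximal submodule of $V^k(\g)$. Since $k<0$, parts (1) and (2) of Theorem \ref{reduction} give $I^k=H_0(N)$.

Define submodules $0=N_0\subset N_1\subset\cdots$ of $N$ by letting $N_s/N_{s-1}$ be generated by a $\ga$-singular vector of lowest degree in $N/N_{s-1}$, as long as this quotient is non-zero. The homogeneous components of $V^k(\g)$ are finite-dimensional, so $N=\bigcup_sN_s$. Hence $I^k=\bigcup_sH_0(N_s)$.

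Suppose that $I^k\not\subset K$, and take the least $s$ with $H_0(N_s)\not\subset K$. Let $h\theta+\nu$ be the restriction to $\C x\oplus\h^\natural$ of the highest weight of $N_s/N_{s-1}$. The highest weight vector is killed by $e$, has $x$-eigenvalue $h$, and lies in a finite-dimensional $\mathfrak s$-module. Therefore $h\in\half\Z_+$.

By the choice of $s$, the image of $H_0(N_s)$ in $I^k/K$ is a non-zero quotient of $H_0(N_s/N_{s-1})$. By parts (1) and (3) of Theorem \ref{reduction}, it is generated by a singular vector of weight $(\nu,\ell(\nu,h))$. Here $\ell(\nu,h)>0$, because $\vac\notin I^k$. Lemma \ref{lower} now gives
\[
0<\ell(\nu,h)-\Delta(\nu)=\frac{h(h-k-1)}{k+h^\vee}.
\]
But $k+h^\vee<0$, while $h(h-k-1)\ge0$ because $h\in\half\Z_+$ and $k\le-\half$. This is a contradiction.
\end{proof}

\section{Descent to $\Ws$}

\begin{theorem}\label{descent}
Assume \eqref{range}. A positive energy $\Wu$-module descends to $\Ws$ if and only if it is integrable.
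\end{theorem}
\begin{proof}
The vectors whose fields vanish on a given module form an ideal of $\Wu$. By Theorem \ref{ideal}, this ideal contains $I^k$ if and only if it contains all $v_i$. Now apply (A2).
\end{proof}

\begin{cor}\label{unitary}
At every non-critical level $k$, all unitary highest weight $\Wu$-modules descend to $\Ws$.
\end{cor}
\begin{proof}
Let $v$ be the highest weight vector of such a module. By (A4), condition \eqref{range} holds and $U(\gan)v$ is integrable. The claim follows from (A5) and Theorem \ref{descent}.
\end{proof}

\section{Classification of irreducible positive energy modules over $\Ws$}\label{classification}

\begin{theorem}\label{list}
Assume \eqref{range}. The module $L^W(\nu,\ell_0)$ descends to $\Ws$ exactly in the following cases:
\begin{enumerate}
\item $\nu\in P^+_k$ is not extremal and $\ell_0\in\C$ is arbitrary;
\item $\nu\in P^+_k$ is extremal and $\ell_0=A(k,\nu)$.
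\end{enumerate}
Every irreducible positive energy $\Ws$-module is isomorphic to exactly one of these modules.
\end{theorem}

\begin{lemma}\label{vanish}
Let $\nu\in P^+_k$, let $v$ be the highest weight vector of $L^W(\nu,\ell_0)$, and let $i\in S$. Put $p=M_i-\nu(\theta_i^\vee)$ and $w=E_i^{p+1}v$. Then $w\ne0$ if and only if $p<-\chi_i$ and $\ell_0\ne A(k,\nu)$.
\end{lemma}
\begin{proof}
For $0\le q<-\chi_i$ put
\[
y_q=(\ad x_{-\theta_i})^{q+1}u^+,\qquad X_q=\GG{u^-}_{1/2}\,\GG{y_q}_{q+1/2}.
\]
Since $\xi(\theta_i^\vee)=-\chi_i\ge q+1$, we have $(\ad x_{\theta_i})^{q+1}y_q\in\C^\times u^+$. If $p<-\chi_i$, only the term $j=p+1$ of \eqref{binom} survives in $\GG{y_p}_{p+1/2}w$, and it is a non-zero multiple of $\GG{u^+}_{-1/2}v$. By Lemma \ref{norm},
\[
X_pw=c\,\big(\ell_0-A(k,\nu)\big)v,\qquad c\ne0 .
\]
This proves the ``if'' part. For the converse it suffices to show that $w\ne0$ implies $p<-\chi_i$ and $X_pw\ne0$.

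The vectors $u^-$ and $y_0$ are linearly independent, since $\langle u^+,u^-\rangle=1$ and $\langle u^+,y_0\rangle=0$. Take bases of $\gn$ and $\g_{-1/2}$ made of weight vectors, the second containing $u^-$ and $y_0$. Order the modes from left to right in four groups:
\begin{enumerate}
\item[(a)] the negative modes and the $\JJ a_0$ with $a\in\n^\natural_-$;
\item[(b)] $L_0$ and the $\JJ a_0$ with $a\in\h^\natural$;
\item[(c)] the positive modes of the $\GG u$ and of $L$, beginning with $\GG{u^-}_{1/2}$;
\item[(d)] the modes in $\na$.
\end{enumerate}
If $w\ne0$, then $w$ generates $L^W(\nu,\ell_0)$. The weight space of $v$ is one-dimensional, so Lemma \ref{pbw} gives an ordered monomial $X$, without repeated odd modes, such that $Xw\in\C^\times v$. It has no factor from (a), because $v$ has the highest weight. It has no factor from (d), because $\na w=0$ by the usual $sl(2)$ computation for the simple root $\delta-\theta_i$ of $\gan$. Factors from (b) act by scalars and can be dropped. So we may assume that all factors of $X$ belong to (c).

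The monomial $X$ lowers $L_0$ by $p+1$, so $X\ne1$. It preserves the eigenvalue of $D_i$, since $[D_i,E_i]=0$. Now $L_n$ lowers $D_i$ by $n$, and $\GG u_r$ lowers it by $r+\frac m2$, where $[\theta_i^\vee,u]=mu$. Over the factors of $X$, these numbers must add up to $0$.

If $\g\ne spo(2|3)$, then by (T3) they are all non-negative, and they vanish only for $\GG{u^-}_{1/2}$ and $\GG{y_0}_{1/2}$. Each of these two modes occurs at most once. Hence $p=0$ and $X=X_0$.

If $\g=spo(2|3)$, then $y_1\in\C^\times u^-$. The number is $-\half$ for $\GG{u^-}_{1/2}$, it is $\half$ for $\GG{y_0}_{1/2}$ and $\GG{u^-}_{3/2}$, and it is at least $1$ for all other modes in (c). Since $\GG{u^-}_{1/2}$ occurs at most once, either $X=X_0$ and $p=0$, or $X\in\C^\times X_1$ and $p=1$.

In all cases $p<-\chi_i$ and $X_pw\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
By Theorem \ref{descent} and (A5), $L^W(\nu,\ell_0)$ descends to $\Ws$ if and only if $\nu\in P^+_k$ and its highest weight vector $v$ satisfies the relations in (A3). For $\nu\in P^+_k$, the vectors $(\JJ{x_{-\alpha}}_0)^{\nu(\alpha^\vee)+1}v$ are killed by $\n^\natural_+$ and by all positive modes, so they vanish by irreducibility. By Lemma \ref{vanish}, the remaining relations hold if and only if $\nu$ is not extremal or $\ell_0=A(k,\nu)$.

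Finally, take an irreducible positive energy $\Ws$-module. It is integrable by Theorem \ref{descent}, so by (A2) its lowest $L_0$-eigenspace is a sum of finite-dimensional $\gn$-modules. A highest weight vector of any of them is singular for $\Wu$. Hence the module is some $L^W(\nu,\ell_0)$, and it determines its highest weight $(\nu,\ell_0)$ uniquely.
\end{proof}

\end{document}
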